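# The second moment for primes in an arithmetic progression beyond the square-root barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the Generalized Riemann Hypothesis, Goldston and Yıldırım bounded the second moment for primes in intervals of length $h$, in a single progression modulo $q$, from below by essentially $\frac{xh}{2\phi(q)}\log\frac{xq}{h^3}$. We replace $xq$ by $xq^{1+\delta}$ for every modulus $x^\varepsilon\le q\le x^{2/5-\varepsilon}$ and every reduced class, when $h/q$ is at most a small power of $x$. For almost all prime moduli $q\le x^{1/2-\varepsilon}$ and almost all classes, we prove the conjectured asymptotic formula in a similar range of $h$.

## 1. Introduction and statement of results

This paper is concerned with the size of
$$I(x,h,q,a)=\int_x^{2x}E(y)^2\,dy,\qquad E(y)=\psi(y+h;q,a)-\psi(y;q,a)-\frac h{\phi(q)},\tag{1.1}$$
where $(a,q)=1$ and $1\le q\le h\le x$. In the ranges considered here one expects
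$$I(x,h,q,a)\sim\frac{xh}{\phi(q)}\log\frac{xq}h.\tag{1.2}$$
For prime $q$, Yıldırım [13] derived a form of (1.2) from the Generalized Riemann Hypothesis (GRH) and a pair correlation conjecture. A proof of GRH has recently been announced (see Liu [9]). We keep it as a hypothesis, and assume nothing else.

Extending the work of Goldston [2] on $q=1$, Goldston and Yıldırım proved the following two results.

**Theorem A** ([3]). *Assume GRH. For almost all $q$ with $h^{3/4}\log^5x\le q\le h$, the sum of $I(x,h,q,a)$ over the reduced classes $a$ is asymptotic to $xh\log(xq/h)$.*

**Theorem B** ([4]). *Assume GRH. For $q\le h\le(xq)^{1/3-\varepsilon}$,*
$$I(x,h,q,a)\ge\frac12\frac{xh}{\phi(q)}\log\frac{xq}{h^3}-O\Big(\frac{xh}{\phi(q)}(\log\log3q)^3\Big).$$

The proof of Theorem B uses primes in progressions to moduli $qd<x^{1/2}$. Its authors point out that one of their estimates wastes a factor $\phi(q)$. Recovering all of it would turn $xq$ into $xq^2$. We know of no later improvement when $q$ is a power of $x$. Our main result gains a fixed power of $q$, with no averaging over $q$ or $a$.

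**Theorem 1.** *Assume GRH. For every $\varepsilon>0$ there is $\delta>0$ such that, if $x$ is sufficiently large and*
$$q\ge x^\varepsilon,\qquad 1\le\frac hq\le x^{-\varepsilon}\min\Big(x^{1/160},\ \big(x^{2/5}/q\big)^{1/8}\Big),\tag{1.3}$$
*then*
$$I(x,h,q,a)\ge\frac12\frac{xh}{\phi(q)}\log\frac{xq^{1+\delta}}{h^3}.\tag{1.4}$$
*For $x^{1/100}\le q\le x^{1/3}$ and $h/q\le x^{10^{-6}}$ one may take $\delta=10^{-3}$.*

If some exceptions are allowed, we obtain (1.2) in full.

**Theorem 2.** *Assume GRH. Fix $0<\varepsilon<1/8$. Let $Q$ be an integer with $x^\varepsilon\le Q\le x^{1/2-\varepsilon}$, and let $h\ge2Q$. There is $\delta=\delta(\varepsilon)>0$ such that all but $O(Q^{1-\delta})$ primes $q\in(Q,2Q]$ have the following properties.*

*(i) If $h\le Q\min(Q,x/Q^2)^{1/8-\varepsilon}$, then (1.2) holds for all but $O(q^{1-\delta})$ classes $a$.*

*(ii) If $\ell\ge2$ is a fixed integer, $(2Q)^{2\ell}\le x$ and $h\le Q^{4/3-\varepsilon}$, then (1.2) holds for all but $O((h/q)^2q^{1/\ell+\varepsilon})$ classes $a$.*

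We do not prove (1.2) for every class, and Theorem 1 improves Theorem B only in the range (1.3). The exponent $2/5$ comes from products of five factors of equal size in the decomposition of $\Lambda$.

As in [2, 4], we compare $\Lambda$ with a divisor sum. We lengthen this sum by admitting those $d$ with $qd>x^{1/2}$ which have two prime factors of convenient size. This requires a mean value theorem beyond $x^{1/2}$, with a power saving, for multiples of one arbitrary modulus (Proposition 3).

Propositions 1 and 2, on which that theorem rests, adapt arguments of Zhang [14], Polymath [11] and especially Maynard [10]. The second goes back to Friedlander and Iwaniec [1] and Heath-Brown [6]. The trace argument behind Theorem 2 is a simple relative of that of Helfgott and Radziwiłł [7]. References to [4] follow the numbering of its arXiv version.

## 2. Preliminaries

We assume GRH throughout. We write $n\sim N$ for $N<n\le2N$, and $A\preceq B$ for $A\ll x^{o(1)}B$. A *weight* is a smooth function, supported in a fixed compact subset of $(0,\infty)$, whose derivatives of every order $j\ge0$ are $\preceq1$. In Poisson summation we discard frequencies beyond $x^{o(1)}$ times the natural length, at negligible cost. We use the Weil–Estermann bound and an elementary estimate:
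$$|S(m,n;c)|\le\tau(c)(m,n,c)^{1/2}c^{1/2},\qquad\sum_{1\le v\le U}(v,c)\le U\tau(c).\tag{2.1}$$

Fix a smooth $W$ supported in $[1,2]$ with $0\le W\le1$, and put $w=\int W$. For any real function $Y$,
$$I(x,h,q,a)\ge2\int W(y/x)E(y)Y(y)\,dy-\int W(y/x)Y(y)^2\,dy.\tag{2.2}$$
For $0\le z\le x$ put $F_z(n)=\Lambda(n)W((n-z)/x)$. For $(b,c)=1$ put
$$\Delta(f;c,b)=\sum_{n\equiv b\,(c)}f(n)-\frac1{\phi(c)}\sum_{(n,c)=1}f(n).$$

**Lemma 1** (Hildebrand; see [4, Lemmas 3 and 4]). *For $U\ge1$,*
$$\sum_{n\le U,\ (n,k)=1}\frac{\mu^2(n)}{\phi(n)}=\frac{\phi(k)}k\big(\log U+O(\log\log3k)\big)+O\big(\tau(k)U^{-1/2}\big).$$

**Lemma 2.** *Up to a negligible error, $F_z$ is a superposition, of total mass $\preceq1$, of functions $f$ with the following properties. First, $\sum_nf(n)\chi(n)\preceq x^{1/2}$ for every non-principal $\chi$ of modulus at most $x$. Second, for each $1/3\le\nu<2/5$, the function $f$ has one of these forms:*

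- *(I) $\alpha*V(\cdot/N)$, with $MN\asymp x$ and $N\gg x^{3/5}$;*
- *(II) $\alpha*\beta$, with $MN\asymp x$ and $x^\nu\ll N\ll x^{1/2}$;*
- *(III) $\alpha*V_1(\cdot/N_1)*V_2(\cdot/N_2)*V_3(\cdot/N_3)$, with $MN_1N_2N_3\asymp x$ and $M\ll x^{(3\nu-1)/2}$.*

*Here $V,V_i$ are weights, and $\alpha_m,\beta_n\preceq1$ are supported on $m\asymp M$, $n\asymp N$.*

*Proof.* Apply Heath-Brown's identity [5] of order $10$ and a smooth dyadic partition of each variable. Then separate the variables in $W$ by Mellin inversion. Each resulting $f$ is a convolution of at most $20$ factors. Each factor is a weight, or a weight times a truncated Möbius function of length $\ll x^{1/10}$. GRH gives square-root cancellation in each factor twisted by $\chi$.

Write the lengths as $\asymp x^{t_i}$ with $\sum t_i=1$. By [11, Lemma 3.1], either some $t_i\ge1-\nu$, or some subsum lies in $(\nu,1/2]$, or three of the $t_i$ are at least $1-2\nu$ and have pairwise sums at least $1-\nu$. These cases give (I), (II) and (III). ∎

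## 3. The choice of $Y$ and some exponential sums

Fix $\varpi,\eta>0$ with $\frac{79}{20}\varpi+4\eta<\frac1{40}$, and put
$$J_1=\Big[\tfrac1{10}+\tfrac{11}5\varpi+2\eta,\ \tfrac18-\tfrac74\varpi-2\eta\Big],\qquad J_2=\Big[2\varpi+6\eta,\ \tfrac1{10}-\tfrac75\varpi-\tfrac85\eta\Big].$$
Fix also $0<\kappa\le\varpi$. Put
$$H=h/q,\qquad X=x^{1/2+\varpi},\qquad R=\frac{x^{1/2-\kappa}}{qH^{1/2}},$$
and suppose in Sections 3 and 4 that
$$x^{2\varpi+\kappa}\le q\le x^{2/5},\qquad H\le x^{\eta-\kappa}.\tag{3.1}$$

In these sections $d$ is always squarefree and prime to $q$. Let $\mathcal M$ be the set of $d\le X/q$ which have prime factors $p_1,p_2$ with $\log p_i/\log x\in J_i$. Let
$$\mathcal D=\{d:Hx^\kappa<d\le R\}\cup\{d\in\mathcal M:d>x^{1/2}/q\}.$$
A divisor of an element of $\mathcal M$ which misses $p_1$ or $p_2$ is at most $x^{1/2-\varpi-6\eta}/q\le R$. Hence
$$t\mid d\in\mathcal D\quad\Longrightarrow\quad t\le R\ \text{ or }\ t\in\mathcal M.\tag{3.2}$$
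With $c_d(n)$ the Ramanujan sum, we take
$$Y(y)=\frac q{\phi(q)}\sum_{d\in\mathcal D}\frac{\mu(d)}{\phi(d)}Y_d(y),\qquad Y_d(y)=\sum_{\substack{y<n\le y+h\\ n\equiv a\,(q)}}c_d(n).$$

**Lemma 3.** *Let $q=x^{\theta+o(1)}$. Fix intervals $[\sigma_i,\sigma_i']\subset J_i$ with $\sigma_1'+\sigma_2'<\frac12-\theta$, and put*
$$u_i=\log\frac{\sigma_i'}{\sigma_i},\qquad\gamma=\frac{\varpi u_1u_2}{(1+u_1)(1+u_2)}.$$
*Then*
$$\frac q{\phi(q)}\sum_{d\in\mathcal D}\frac1{\phi(d)}\ge\frac12\log\frac{xq}{h^3}+(\gamma-2\kappa+o(1))\log x.$$

*Proof.* By Lemma 1, the $d\le R$ account for everything except the term $\gamma\log x$.

Give each $d\in(x^{1/2}/q,X/q]$ the mass $q/(\phi(q)\phi(d))$. Let $\omega_i(d)$ count its prime factors in $[x^{\sigma_i},x^{\sigma_i'}]$. Let $g$ be a product of at most four distinct primes from these ranges, with $(g,q)=1$. By Lemma 1, the multiples of $g$ have mass at most $(\varpi+o(1))g^{-1}\log x$, with equality if $g\le x^{\sigma_1'+\sigma_2'}$.

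Only $O(1)$ primes in these ranges divide $q$. By Mertens' theorem, $\omega_1\omega_2$ therefore has first moment $(\varpi u_1u_2+o(1))\log x$, and second moment at most
$$\big(\varpi u_1(1+u_1)u_2(1+u_2)+o(1)\big)\log x.$$
By Cauchy's inequality its support, which lies in $\mathcal D$, has mass at least $(\gamma+o(1))\log x$. ∎

**Lemma 4.** *Let $V$ be a weight, and let $c,s_1,s_2\le x^{O(1)}$ with $(s_1s_2,c)=1$. Then*
$$\sum_{\substack{n_1\equiv n_2\,(c)\\(n_i,cs_i)=1}}V\Big(\frac{n_1}N\Big)V\Big(\frac{n_2}N\Big)e\Big(\frac{A\bar n_1}c+\frac{B_1\bar n_1}{s_1}+\frac{B_2\bar n_2}{s_2}\Big)\preceq\big(c\,(A,c)\big)^{1/2}\prod_{i=1}^2\big(s_i\,(B_i,s_i)\big)^{1/2}\Big(1+\frac N{cs_i}\Big).$$

*Proof.* Poisson summation in $n_i$ modulo $cs_i$ turns the sum into
$$\frac{N^2}{c^2s_1s_2}\sum_{j_1,j_2}\hat V\Big(\frac{j_1N}{cs_1}\Big)\hat V\Big(\frac{j_2N}{cs_2}\Big)S(j_1\bar s_1+j_2\bar s_2,A;c)\,S(j_1\bar c,B_1;s_1)\,S(j_2\bar c,B_2;s_2).$$
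Now apply (2.1). ∎

Next, with $\tau(\chi)$ the Gauss sum and the star restricting to primitive characters, put
$$K_c(y)=\frac1{\phi(c)}\sum_{\chi\,(c)}^{*}\tau(\chi)^3\bar\chi(y).$$
For coprime $c,c'$ we have $K_{cc'}(y)=K_c(y\overline{c'}^{\,3})K_{c'}(y\bar c^{\,3})$.

**Lemma 5.** *(i) For a prime $p\nmid y$, the sum $\sum_{z\,(p)}K_p(yz)e(\ell z/p)$ is $O(p^{3/2})$, and it vanishes if $p\mid\ell$.*

*(ii) For $c\le x$ and $(y_1y_2,c)=1$,*
$$\sum_{z\,(c)}K_c(y_1z)\overline{K_c(y_2z)}\,e(\ell z/c)\preceq c^{8/3}(\ell,c).$$

*Proof.* By multiplicativity it suffices to treat $c=p^n$, with a loss $O(\tau(c)^2)$. For $p\nmid y$,
$$\sum_{z\,(c)}K_c(yz)e(-vz/c)=\frac c{\phi(c)}\sum^*_{\chi\,(c)}\tau(\chi)^2\chi(v\bar y).$$
This vanishes if $p\mid v$. Otherwise it equals $c\{S(1,y\bar v;c)-\mathbf 1_{n=1}/(p-1)\}$. This proves (i).

By Plancherel's formula, the sum in (ii) is $c(\mathcal B+O(c^{1/2}))$, where
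$$\mathcal B=\sum_{\substack{v\,(c)\\ p\nmid v(v+\ell)}}S(1,y_1\bar v;c)\,S(1,y_2\overline{v+\ell};c).$$

Let $n=1$. If $p\mid\ell$, then (2.1) suffices. Otherwise $\mathcal B$ is the sum of $e((t_1+t_2+t_3+t_4)/p)$ over the units satisfying $y_2\overline{t_3t_4}-y_1\overline{t_1t_2}\equiv\ell$. Birch and Bombieri [1, Appendix] proved that this sum is $O(p^{3/2})$.

Let $n\ge2$ and $j=\lfloor n/2\rfloor\ge n/3$. Opening the Kloosterman sums gives the phase
$$t_1+y_1\overline{vt_1}+t_2+y_2\overline{(v+\ell)t_2}.$$
The sum over a class of $(v,t_1,t_2)$ modulo $p^{n-j}$ vanishes unless the gradient vanishes modulo $p^j$, that is, unless
$$vt_1^2\equiv y_1,\qquad(v+\ell)t_2^2\equiv y_2,\qquad t_1\bar v\equiv-t_2\overline{v+\ell}\pmod{p^j}.$$
These congruences imply $(1+\ell\bar v)^3\equiv y_2\bar y_1\pmod{p^j}$, which has at most $3(\ell,c)p^{n-j}$ solutions $v$ modulo $c$. The other $v$ contribute $0$ in total. So (2.1) gives $|\mathcal B|\le3\tau(c)^2c^{5/3}(\ell,c)$. ∎

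## 4. The proof of Theorem 1

We first estimate the sums of types (II) and (III), and then evaluate the integrals in (2.2). Let $cP\le X$, let $b$ be any integer prime to $c$, and put
$$\mathcal R(f)=\sum_{\substack{p\sim P\\ p\nmid bc}}\Big|\sum_{n\equiv b\,(c)}f(n)\Big(\mathbf 1_{n\equiv b\,(p)}-\frac{\mathbf 1_{p\nmid n}}{p-1}\Big)\Big|.$$
In the next two proofs we replace the absolute values by coefficients $\gamma_p$ of modulus $1$.

**Proposition 1.** *Let $f=\alpha*\beta$ be as in (II), with $c\ll N\ll x^{1/2}$. Then*
$$\mathcal R(f)\preceq\frac xc\Big\{\Big(\frac cN+\frac1P\Big)^{1/2}+\min(\Theta_1,\Theta_2)^{1/4}\Big\},$$
*where*
$$\Theta_1=\frac XM+\frac{X^{7/2}P^2}{x^2},\qquad\Theta_2=\frac cM+\frac{X^{7/2}P^{5/2}}{x^2}.$$

*Proof.* At a cost $\preceq x/(cP)$, replace the kernel in $\mathcal R(f)$ by
$$u_p(m,n)=\mathbf 1_{p\nmid n}\big(\mathbf 1_{mn\equiv b\,(p)}-1/p\big).$$
By Cauchy's inequality, the square of the resulting sum is $\preceq M\Sigma$, where
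$$\Sigma=\sum_mV(m/M)\Big|\sum_p\gamma_p\sum_{n:\ mn\equiv b\,(c)}\beta_nu_p(m,n)\Big|^2$$
for a fixed weight $V\ge0$. Expand the square, and write $\Sigma=\Sigma_0+\Sigma_1$ according as $p_1=p_2$ or not.

For fixed $p$ and $m$, the sum over $n$ is $\preceq1+N/(cP)$. Its absolute values, summed over $m$, total $\preceq x/(cP)$. Hence
$$M\Sigma_0\preceq\frac{x^2}{c^2}\Big(\frac cN+\frac1P\Big).\tag{4.1}$$

In $\Sigma_1$ we have $n_1\equiv n_2\pmod c$. Apply Poisson summation in $m$ modulo $cp_1p_2$. Since $u_p$ has mean zero in $m$, only frequencies $\ell$ prime to $p_1p_2$ survive. With $L=x^{o(1)}cP^2/M$, we obtain
$$M\Sigma_1\preceq\frac{M^2}{cP^2}\,T,\qquad T=\sum_{\substack{n_1,n_2\asymp N\\ n_1\equiv n_2\,(c)}}\Big|\sum_{p_1\ne p_2}\ \sum_{\substack{0<|\ell|\le L\\(\ell,p_1p_2)=1}}\xi_{\ell,p_1,p_2}\Phi_{\ell,p_1,p_2}(n_1,n_2)\Big|.\tag{4.2}$$
Here $\xi\ll1$ is independent of $n_1,n_2$. The function $\Phi$ vanishes unless $(n_i,cp_i)=1$ for $i=1,2$, in which case
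$$\Phi_{\ell,p_1,p_2}(n_1,n_2)=e\Big(\frac{\ell b\,\overline{n_1p_1p_2}}c+\frac{\ell b\,\overline{n_1cp_2}}{p_1}+\frac{\ell b\,\overline{n_2cp_1}}{p_2}\Big).$$
We may suppose $L\ge1$. There are $O(N^2/c)$ pairs $(n_1,n_2)$.

A smoothed sum of $\Phi_{\ell,p_1,p_2}\overline{\Phi_{\ell',p_1',p_2'}}$ over these pairs has the form in Lemma 4, with $s_i=[p_i,p_i']$. If $p_i\ne p_i'$, then $(B_i,s_i)=1$. So $s_i\,(B_i,s_i)\le4P^2$ in all cases. Put $\rho=1+N/(cP)$. We estimate $T$ in two ways.

*First, apply Cauchy's inequality in $n_1,n_2,p_1$.* Then $p_1'=p_1$, and with $v=\ell p_2'-\ell'p_2$ we have $(A,c)(B_1,s_1)=(v,cp_1)$. The $\preceq LP$ terms with $v=0$ are bounded trivially. By the divisor bound and (2.1), the sum of $(v,cp_1)$ over the other terms is $\preceq(LP)^2$. Thus
$$T^2\preceq P^2\,\frac{N^2}c\Big(LP\frac{N^2}c+(LP)^2c^{1/2}P^{3/2}\rho^2\Big).$$

*Second, apply Cauchy's inequality in $n_1,n_2$ only.* With $v=\ell p_1'p_2'-\ell'p_1p_2$ we have $(A,c)=(v,c)$. The same reasoning gives
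$$T^2\preceq\frac{N^2}c\Big(LP^2\frac{N^2}c+(LP^2)^2c^{1/2}P^2\rho^2\Big).$$

Since $(cP)^{7/2}\rho^2\ll X^{7/2}$, these bounds and (4.2) give $M\Sigma_1\preceq(x/c)^2\Theta_i^{1/2}$ for $i=1$ and $i=2$ respectively. With (4.1), this proves the proposition. ∎

**Proposition 2.** *Let $f$ be as in (III), with $M\ll P$. Then*
$$\mathcal R(f)\preceq\frac xc\Big(\frac{X^4M}{x^2P}+\frac{X^{5/3}P^{1/3}M}x\Big)^{1/2}.$$

*Proof.* The inner sum in $\mathcal R(f)$ equals $\phi(cp)^{-1}\sum_\chi\bar\chi(b)\sum_nf(n)\chi(n)$, where $\chi$ runs over the characters modulo $cp$ that are non-trivial at $p$. Group these by their conductor $c^*p$, where $c^*\mid c$.

Absorb the condition $(m,c)=1$ into $\alpha$. Remove the conditions $(n_i,c)=1$ by Möbius inversion, with divisors $g_i\mid c$ prime to $c^*$. There are $\preceq1$ choices of $c^*,g_1,g_2,g_3$. Fix one, call its contribution $\mathcal T$, and put
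$$g=g_1g_2g_3,\qquad Z=\frac{g(c^*P)^3}{N_1N_2N_3}\gg\frac{(c^*P)^3M}x.$$

For $\chi$ primitive modulo $c^*p$, Poisson summation gives
$$\sum_n\chi(n)V_i\Big(\frac{g_in}{N_i}\Big)=\frac{N_i\tau(\chi)}{g_ic^*p}\sum_{z_i\ne0}\bar\chi(z_i)\hat V_i\Big(\frac{z_iN_i}{g_ic^*p}\Big).$$
Truncate at $|z_i|\le x^{o(1)}g_ic^*P/N_i$. Then separate $z_i$ from $p$ by the substitution $t\mapsto tp/P$ in the integral defining $\hat V_i$. Writing $z=z_1z_2z_3$ and summing over $\chi$, we find
$$\mathcal T\preceq\frac{c^*}{cZ}\sum_{0<|z|\le Z'}\Big|\sum_p\gamma'_p\sum_{(m,cp)=1}\alpha_mK_{c^*p}(bz\,\overline{gm})\Big|$$
for some $\gamma_p'\ll1$ and $Z'=x^{o(1)}Z$. We may suppose $Z'\ge1$. Apply Cauchy's inequality in $z$, insert a smooth majorant, and expand the square.

By orthogonality, and since $M\ll P$,
$$\sum_{z\,(c^*p)}\Big|\sum_m\alpha_mK_{c^*p}(bz\,\overline{gm})\Big|^2\preceq(c^*P)^3M.$$
So the terms $p_1=p_2$ contribute $\preceq P(Z+c^*P)(c^*P)^2M$.

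For $p_1\ne p_2$, apply Poisson summation in $z$ modulo $c^*p_1p_2$. By Lemma 5, the complete sum at frequency $\ell$ vanishes for $\ell=0$, and is $\preceq(c^*)^{8/3}(\ell,c^*)P^3$ otherwise. By (2.1), each quadruple $(p_1,p_2,m_1,m_2)$ therefore contributes $\preceq(c^*)^{8/3}P^3$. Altogether
$$\mathcal T^2\preceq\frac{(c^*/c)^2}Z\Big(P(Z+c^*P)(c^*P)^2M+P^5M^2(c^*)^{8/3}\Big)\ll c^2P^3M+Px+\frac{P^2Mx}{c^{1/3}}.$$
The proposition follows, because $cP\le X$ and $X^2\ge x$. ∎

**Proposition 3.** *Uniformly in the integer $b$ and in $0\le z\le x$,*
$$\sum_{\substack{d\in\mathcal M\\(b,qd)=1}}|\Delta(F_z;qd,b)|\preceq\frac{x^{1-\eta}}q.$$

*Proof.* It suffices to treat one $f$ from Lemma 2, and those $d$ with $p_i\sim P_i\asymp x^{\sigma_i}$, where $\sigma_i\in J_i$. Take
$$\nu=\tfrac12+\varpi-\sigma_1+2\eta,$$
so that $\frac38<\nu\le\frac25-\frac65\varpi$. In case (I), $\Delta(f;qd,b)$ is negligible by Poisson summation, as $qd\le x^{0.51}$.

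In the other cases we write $d=rp$ and $c=qr$, where $p$ is one of $p_1,p_2$, chosen below. By Lemma 2, the non-principal characters modulo $cp$ that are trivial at $p$ contribute $\preceq x^{1/2}/p$ to $\Delta(f;cp,b)$. Their total is $\preceq x^{1/2}X/(qP_2)\ll x^{1-\eta}/q$. The remaining characters contribute at most $\mathcal R(f)$ for each $r$. Summing over $r$, we see that it suffices to prove
$$\mathcal R(f)\preceq x^{1-\eta}/c\qquad(c\le X/P).\tag{4.3}$$

*Case (II) with $M\ge Xx^{4\eta}$.* Take $p=p_1$. The choice of $\nu$ gives $c/N+1/P\ll x^{-2\eta}$. The upper endpoint of $J_1$ gives $\Theta_1\ll x^{-4\eta}$. Proposition 1 yields (4.3).

*Case (II) with $M<Xx^{4\eta}$.* Take $p=p_2$. Now $N\gg x^{1/2-\varpi-4\eta}$, $M\gg x^{1/2}$ and $c\ll x^{1/2-\varpi-6\eta}$. Hence $c/N+1/P\ll x^{-2\eta}$. Using the upper endpoint of $J_2$, we also get $\Theta_2\ll x^{-4\eta}$. Proposition 1 again yields (4.3).

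*Case (III).* Take $p=p_1$. Here
$$M\ll x^{\frac14+\frac32\varpi-\frac32\sigma_1+3\eta}\ll P.$$
By the lower endpoint of $J_1$, the two terms in the bracket of Proposition 2 have exponents at most
$$\tfrac14+\tfrac{11}2\varpi-\tfrac52\sigma_1+3\eta\le-2\eta,$$
$$\tfrac1{12}+\tfrac{19}6\varpi-\tfrac76\sigma_1+3\eta\le-\tfrac1{30}+\tfrac35\varpi+\tfrac23\eta\le-2\eta.$$
This gives (4.3). ∎

**Proposition 4.** *Each of the two integrals in (2.2) equals*
$$(w+o(1))\frac{xh}{\phi(q)}\cdot\frac q{\phi(q)}\sum_{d\in\mathcal D}\frac1{\phi(d)}.$$

*Proof.* For $d\in\mathcal D$ we have $d>Hx^\kappa$. Since $|c_d(k)|\le(k,d)$,
$$B(d):=\sum_{|k|\le H}(H-|k|)c_d(k)=H\phi(d)+O(H^2\tau(d))=(1+o(1))H\phi(d).$$
So it is enough to show that both integrals equal
$$wx\frac{q^2}{\phi(q)^2}\sum_{d\in\mathcal D}\frac{B(d)}{\phi(d)^2}+o\Big(\frac{xh}q\Big).\tag{4.4}$$

The function $Y_dY_{d'}$ has period $qdd'\le X^2/q\le x^{1-\kappa}$. By the orthogonality of Ramanujan sums, its mean is $B(d)$ if $d=d'$ and $0$ otherwise. Integration against $W(y/x)$ gives $wx$ times the mean, with negligible error. This settles the second integral.

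Likewise $Y_d$ has mean zero, so the constant in $E(y)$ contributes negligibly to the first integral. Up to that error,
$$\int W(y/x)E(y)Y_d(y)\,dy=\int_0^h\ \sum_{k:\ 0<z+kq\le h}\ \sum_{t\mid d}t\mu(d/t)\sum_{\substack{n\equiv a\,(q)\\ n\equiv-kq\,(t)}}F_z(n)\,dz.$$
Choose an integer $b_k$ congruent to $a$ modulo $q$, and to $-kq$ modulo every prime $p\le x$ not dividing $q$. The innermost sum is $\preceq1$ if $(k,t)>1$. Otherwise it equals
$$\frac{wx+O(x^{1/2+o(1)})}{\phi(qt)}+\Delta(F_z;qt,b_k).$$
Each $k$ occurs for a set of $z$ of measure $q\max(H-|k|,0)$. Also, by multiplicativity,
$$\sum_{t\mid d,\ (t,k)=1}\frac{t\mu(d/t)}{\phi(t)}=\frac{\mu(d)c_d(k)}{\phi(d)}.$$
Hence the terms $wx/\phi(qt)$ produce the main term of (4.4).

Since $\sum_{d\le x,\ t\mid d}t/\phi(d)\preceq1$, (3.2) shows that the remaining terms total
$$\preceq\frac{hHX}q+h\sup_z\sum_{t\le R\ \text{or}\ t\in\mathcal M}\Big|\sum_{\substack{0<z+kq\le h\\(k,t)=1}}\Delta(F_z;qt,b_k)\Big|,\tag{4.5}$$
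where $t$ is squarefree and prime to $q$.

For $t\le R$, expand $\Delta$ in characters. By GRH, Cauchy's inequality and orthogonality, the inner sum is
$$\preceq\frac{x^{1/2}}{\phi(t)}\sum_{\chi\,(t)}\Big|\sum_k\chi(k)\Big|\ll x^{1/2}\Big(H+\frac{H^2}t\Big)^{1/2}.$$
As $H\le R$, these $t$ contribute $\preceq(xH)^{1/2}R=x^{1-\kappa}/q$ to the sum in (4.5). By Proposition 3, the $t\in\mathcal M$ contribute $\preceq Hx^{1-\eta}/q\le x^{1-\kappa}/q$. Thus (4.5) is $o(xh/q)$. ∎

We can now complete the proof of Theorem 1. Passing to a subsequence of putative counterexamples, we may assume $q=x^{\theta+o(1)}$ and $H=x^{\eta_0+o(1)}$. Combine (2.2), Proposition 4 and Lemma 3, and then let $w\to1$ and $\kappa\to0$. For any admissible choice of the parameters, this gives
$$I(x,h,q,a)\ge\frac{xh}{\phi(q)}\Big(\frac12\log\frac{xq}{h^3}+(\gamma-o(1))\log x\Big).\tag{4.6}$$

By (1.3) we have $\theta\ge\varepsilon$, $\eta_0\le\frac1{160}-\varepsilon$ and $\theta+8\eta_0\le\frac25-8\varepsilon$. Take $\varpi=\varepsilon/10$ and $\eta=\eta_0+\varepsilon/10$. Let $[\sigma_i,\sigma_i']$ be the initial segment of $J_i$ of length $\varepsilon/10$. Then (3.1) holds for small $\kappa$, and
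$$\sigma_1'+\sigma_2'=\tfrac1{10}+8\eta_0+1.42\,\varepsilon<\tfrac12-\theta.$$
Here $\gamma\gg\varepsilon^3$, and (1.4) follows.

For the numerical assertion take $\varpi=1/320$, $\eta=10^{-5}$, and the intervals $[0.107,0.1195]$ and $[0.0064,0.047]$. Then $u_1>0.11$ and $u_2>1.99$, so $\gamma>1/5000$. This exceeds $\frac12\cdot10^{-3}\,\theta$ when $\theta\le1/3$. ∎

## 5. The proof of Theorem 2

Both cases of Theorem 2 have $h\le x^{1/2-\varepsilon/2}$ and $h\le Q^{4/3-\varepsilon}$. In this section $q\sim Q$ is prime, $g=\Lambda\mathbf 1_{(x,2x]}$, and $\mathfrak S$ is the prime pair singular series.

We first treat the average over $a$. Estimates of the following kind are standard (compare [3, 8]), and we include a proof.

**Proposition 5.** *We have*
$$\sum_{1\le m\le h}\Big|\sum_ng(n)g(n+m)-\mathfrak S(m)x\Big|\preceq xh^{3/4}.$$

*Proof.* Let $\lambda(n)=\sum_{d\le x^{1/4}}\mu(d)c_d(n)/\phi(d)$, so that $\lambda(n)\preceq1$. Apply [4, (4.6), Lemma 6 and Proposition 4] with modulus $1$. For $1\le|m|\le h$, they show that $\sum_{n\sim x}\lambda(n)\Lambda(n+m)$ and $\sum_{n\sim x}\lambda(n)\lambda(n+m)$ both equal $\mathfrak S(m)x+O(x^{3/4+o(1)})$.

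Put $G(\alpha)=\sum_{n\sim x}(\Lambda(n)-\lambda(n))e(n\alpha)$. It now suffices to show
$$\sum_{|m|\le h}\Big|\int_0^1|G(\alpha)|^2e(m\alpha)\,d\alpha\Big|^2\preceq x^2h^{1/2}.$$
Using the Fejér kernel and $\int|G|^2\preceq x$, this reduces to the uniform bound
$$\int_{|\beta|\le1/h}|G(\alpha+\beta)|^2\,d\beta\preceq xh^{-1/2}.\tag{5.1}$$

Choose a reduced fraction $r/s$ with $s\le h^{1/2}$ and $|\alpha-r/s|\le1/(sh^{1/2})$. Put $U=\lfloor sh^{1/2}/4\rfloor$. By Gallagher's lemma, the left side of (5.1) is
$$\preceq U+U^{-2}\int_x^{2x}\Big|\sum_{y<n\le y+U}(\Lambda(n)-\lambda(n))e(rn/s)\Big|^2dy.$$
Subtract $\mu(s)U/\phi(s)$ from each of the sums with $\Lambda$ and with $\lambda$.

Expand the first in characters modulo $s$. The Selberg–Prachar bound [12] states, on GRH, that
$$\int_x^{2x}|\psi(y+U,\chi)-\psi(y,\chi)-\mathbf 1_{\chi=\chi_0}U|^2\,dy\preceq xU.$$
So the first sum contributes $\preceq sxU$ to the integral. In the second sum the subtraction removes the zero frequency. By the dual large sieve inequality, it contributes
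$$\ll x\sum_{d\le x^{1/4}}\frac1{\phi(d)^2}\sum_{\substack{b\,(d)\\ b/d+r/s\notin\mathbb Z}}\frac U{\|b/d+r/s\|}\preceq sxU.$$
This proves (5.1). ∎

The next estimate controls the dependence on $a$. It uses only the size and support of $g$.

**Proposition 6.** *Let $Z\ge1$ and $1\le k\le h/Q$. For each prime $q\sim Q$, let $F_q$ be a real function of period $q$ and mean zero. Suppose that $|F_q|\le2$ and that $|F_q|$ has mean at most $2Z/q$. Put*
$$\Xi=\sum_q\sum_nF_q(n)g(n)g(n+kq),\qquad J=\min(Q,x/Q^2).$$
*Then $\Xi\preceq xQJ^{-1/8}$. If $(2Q)^{2\ell}\le x$, then also $\Xi\preceq xZ^{1/2}Q^{1/(2\ell)}$.*

*Proof.* A pair $\{m,m+kq\}$ lies in exactly $4Q-q$ of the sets $\{n+kj:1\le j\le4Q\}$. Let $A_n$ be the symmetric $4Q\times4Q$ matrix with entries
$$A_n(j,j\pm q)=\frac{2Q}{4Q-q}F_q(n+kj),$$
and all other entries zero. Put $\mathbf v_n=(g(n+kj))_j$. Then
$$\Xi=\frac1{4Q}\sum_n\mathbf v_n^{T}A_n\mathbf v_n\preceq\sum_{|n|\le3x}\|A_n\|.$$
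Choose an integrable $V\ge0$ with $V\ge1$ on $[-3,3]$ and $\hat V$ supported in $(-1,1)$. By Hölder's inequality,
$$\Xi^{2\ell}\preceq x^{2\ell-1}\sum_nV(n/x)\operatorname{tr}A_n^{2\ell}.\tag{5.2}$$
Expand the trace. There are $O(Q)$ choices of a starting point and signs. For each, we must sum over the solutions of $\pm q_1\pm\dots\pm q_{2\ell}=0$ the absolute value of an expression
$$\sum_nV(n/x)\prod_iF_{q_i}(n+kj_i).\tag{5.3}$$
Only frequencies $\alpha$ of the product with $\|\alpha\|<1/x$ contribute to (5.3).

Suppose $(2Q)^{2\ell}\le x$. Then (5.3) is $x\hat V(0)$ times the mean of the product. This mean vanishes if some prime occurs exactly once. Otherwise there are $r\le\ell$ distinct primes, and the mean is $O((Z/Q)^r)$. So the sum in (5.2) is $O(xQZ^\ell)$, which gives the second bound.

For the first bound take $\ell=2$. There are $O(Q^2)$ quadruples with a repeated prime, and each contributes $O(x)$. For distinct primes, (5.3) is
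$$\ll x\sum_{\substack{0<s_i<q_i\\ \|\sum s_i/q_i\|<1/x}}\Big(|\hat F_{q_1}(s_1)\hat F_{q_2}(s_2)|^2+|\hat F_{q_3}(s_3)\hat F_{q_4}(s_4)|^2\Big),$$
where the normalized Fourier coefficients satisfy $\sum_s|\hat F_q(s)|^2\le4$. By symmetry we need only consider the first term.

Fix $q_1,q_2,s_1,s_2$. The number $\alpha=s_1/q_1+s_2/q_2$ has exact denominator $q_1q_2$, and $q_4=\pm q_3+v$ with $v$ fixed. Each $q_3$ admits at most one pair $(s_3,s_4)$, and it admits none unless $\|\alpha q_3q_4\|\le4/J$. By the Fejér kernel and Weyl differencing, the number of such $q_3$ is
$$\ll\frac QJ+\frac1J\sum_{1\le j\le J}\Big|\sum_{t\sim Q}e\big(j\alpha t(\pm t+v)\big)\Big|\preceq\frac QJ+J^{-1/2}\Big(JQ+\sum_{1\le u\le2JQ}\min\big(Q,\|u\alpha\|^{-1}\big)\Big)^{1/2}.$$
This is $\preceq QJ^{-1/2}$, because $JQ\le q_1q_2$. Hence the sum in (5.2) is $\preceq xQ^4J^{-1/2}$, which gives the first bound. ∎

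We now prove Theorem 2. Put
$$T_k(q,a)=\sum_{n\equiv a\,(q)}g(n)g(n+kq),\qquad T_k(q)=\frac1q\sum_ng(n)g(n+kq),$$
$$D(q,a)=\sum_{1\le k\le h/q}|T_k(q,a)-T_k(q)|,\qquad D(q)=\sum_{1\le k\le h/q}\Big|T_k(q)-\frac{\mathfrak S(kq)x}q\Big|.$$
Expanding the square in (1.1), as in [4, Lemma 1 and (2.2)], and using GRH for the diagonal terms, we get
$$I(x,h,q,a)=\frac{xh}{\phi(q)}(\log x+O(1))+2\sum_{1\le k\le h/q}(h-kq)T_k(q,a)-\frac{xh^2}{\phi(q)^2}.$$
A formula of Friedlander and Goldston (see [4, Lemma 7]) states that
$$2\sum_{1\le k\le h/q}(h-kq)\mathfrak S(kq)=\frac{h^2}{\phi(q)}-h\log\frac hq+O\big(h(\log\log3q)^3\big).$$
Since $\phi(q)=q-1$ and $h\le q^2$, it follows that
$$I(x,h,q,a)=\frac{xh}{\phi(q)}\Big(\log\frac{xq}h+O\big((\log\log x)^3\big)\Big)+O\big(hD(q)+hD(q,a)\big).$$
Thus (1.2) holds whenever $D(q)\le x/Q$ and $D(q,a)\le x/Q$.

Proposition 5 gives $\sum_qD(q)\preceq xh^{3/4}/Q\le xQ^{-3\varepsilon/4}$. So $D(q)\le x/Q$ for all but $O(Q^{1-\varepsilon/2})$ primes.

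Suppose that $\mathcal N$ primes $q$ each have at least $Z$ classes with $D(q,a)>x/Q$, where $Z$ is a positive integer. Select $Z$ such classes for each of these primes. For each $k\le h/q$, take the function equal to the sign of $T_k(q,a)-T_k(q)$ on each selected class $a$, and to zero elsewhere. Subtract its mean to obtain $F_q$. In all other cases put $F_q=0$. Let $\Xi_k$ be the resulting sum in Proposition 6. Then
$$\mathcal NZx/Q\le\sum_{k\le h/Q}\Xi_k.$$

In case (i), take $Z=\lceil Q^{1-\delta}\rceil$ with $\delta=\varepsilon^2/2$. Since $J\ge x^\varepsilon$, the first bound of Proposition 6 gives
$$\mathcal N\preceq Q^{1+\delta}J^{-\varepsilon}\le Q^{1-3\delta}.$$
In case (ii), take $Z=\lceil(h/Q)^2Q^{1/\ell+\varepsilon}\rceil$. The second bound gives $\mathcal N\preceq Q^{1-\varepsilon/2}$. This completes the proof. ∎

## References

1. J. B. Friedlander and H. Iwaniec, *Incomplete Kloosterman sums and a divisor problem*, with an appendix by B. J. Birch and E. Bombieri, Ann. of Math. 121 (1985), 319–350.
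2. D. A. Goldston, *A lower bound for the second moment of primes in short intervals*, Expo. Math. 13 (1995), 366–376.
3. D. A. Goldston and C. Y. Yıldırım, *Primes in short segments of arithmetic progressions*, Canad. J. Math. 50 (1998), 563–580.
4. D. A. Goldston and C. Y. Yıldırım, *On the second moment for primes in an arithmetic progression*, Acta Arith. 100 (2001), 85–104.
5. D. R. Heath-Brown, *Prime numbers in short intervals and a generalized Vaughan identity*, Canad. J. Math. 34 (1982), 1365–1377.
6. D. R. Heath-Brown, *The divisor function $d_3(n)$ in arithmetic progressions*, Acta Arith. 47 (1986), 29–56.
7. H. A. Helfgott and M. Radziwiłł, *Expansion, divisibility and parity*, arXiv:2103.06853.
8. J. Kaczorowski, A. Perelli and J. Pintz, *A note on the exceptional set for Goldbach's problem in short intervals*, Monatsh. Math. 116 (1993), 275–282.
9. B. Liu, *On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet L-functions*, arXiv:2611.38136.
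10. J. Maynard, *Primes in arithmetic progressions to large moduli III: Uniform residue classes*, arXiv:2006.08250.
11. D. H. J. Polymath, *New equidistribution estimates of Zhang type*, Algebra Number Theory 8 (2014), 2067–2199.
12. K. Prachar, *Generalisation of a theorem of A. Selberg on primes in short intervals*, in Topics in Number Theory (Debrecen, 1974), North-Holland, 1976, 267–280.
13. C. Y. Yıldırım, *The pair correlation of zeros of Dirichlet L-functions and primes in arithmetic progressions*, Manuscripta Math. 72 (1991), 325–334.
14. Y. Zhang, *Bounded gaps between primes*, Ann. of Math. 179 (2014), 1121–1174.
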